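\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\title{Matching polytopes and Specht modules of graphs with cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu showed that the Specht module $S^G$ of a forest $G$ has dimension $V(G)$, the normalized volume of its matching polytope. We prove that for every bipartite graph, $V(G)$ is the dimension of a generic deformation of $S^G$, and that $\dim S^G\le V(G)$ with equality only for forests. For ring graphs, which include all outerplanar bipartite graphs, we express $\dim S^G$ as an alternating sum of volumes of matching polytopes. We also show that the multiplicities in $S^G$ always bound the Schubert coefficients of the diagram variety of $G$, with equality for ring graphs.
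\end{abstract}

\section{Introduction}

The \emph{matching polytope} of a bipartite graph $G$ is the convex hull of the indicator vectors of its matchings. We write $V(G)$ for its normalized volume. The same graph can be read as a diagram with one box for each edge, and so it has a \emph{Specht module} $S^G$, a representation of a symmetric group \cite{JamesPeel}. No combinatorial formula for the dimension of $S^G$ is known in general. Liu \cite{Liu} proved that $\dim S^G=V(G)$ when $G$ is a forest. He observed that this fails for the cycle of length 4, and he asked what $V(G)$ means for other bipartite graphs and whether his theorem has an analogue for larger classes of diagrams.

Our main result, Theorem~\ref{main}, addresses both questions. We deform the Specht module by attaching a scalar to each pair consisting of a label and a box, and we prove that for every bipartite graph the generic deformation has dimension $V(G)$. In particular $\dim S^G\le V(G)$, and we show that the inequality is strict as soon as $G$ has a cycle. We then compute the difference for \emph{ring graphs}, whose blocks are built by gluing cycles along edges. For these graphs,
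\[\dim S^G=\sum_{\HH}(-1)^{|\HH|}\,V(G/\HH),\]
where $\HH$ runs over the sets of chordless cycles of $G$ and $G/\HH$ is a certain contraction. For a forest there is only one term, and we recover Liu's theorem, which our proof does not use.

The proof compares $S^G$ with the \emph{diagram variety} of $G$, a subvariety of a Grassmannian. Liu \cite{LiuThesis} conjectured that the Schubert coefficients of this variety are the multiplicities of the irreducible representations in $S^G$. Pawlowski \cite{PawLiu} found a counterexample, and he showed that an inequality survives for complements of permutation diagrams. We will prove that inequality for all diagrams, and the original conjecture for ring graphs.

Section 2 defines ring graphs and their contractions. Section 3 introduces the deformation, reviews earlier work, and states the main theorem. Section 4 proves upper bounds using Schur modules. Section 5 proves lower bounds using diagram varieties and completes the proof. Section 6 treats Schubert coefficients, and Section 7 lists some open questions.

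\section{Matching polytopes}

In this section, we define an alternating sum of volumes and give a recurrence for it.

Throughout, $G$ is a bipartite graph without isolated vertices, with white vertices $I$, black vertices $J$, and edge set $E$ of size $n$. Parallel edges are allowed unless $G$ is called simple. An edge $e$ has white end $i(e)$ and black end $j(e)$, and $c_j$ is the degree of $j\in J$. A subgraph $F\subset G$ is regarded as a set of edges on all the vertices of $G$, and subgraphs denoted $F$ are always simple.

For $w\in\RR^E$ and a vertex $v$, put $w(v)=\sum_{e\ni v}w_e$. Since $G$ is bipartite, its matching polytope is
\[M_G=\{w\in\RR_{\ge0}^E \mid w(v)\le 1\text{ for all }v\}.\]
We set $V(G)=n!\vol(M_G)$.

\begin{defn}
A simple graph is a \emph{ring graph} if each of its 2-connected blocks can be built from a cycle by repeatedly gluing on a new cycle along a single edge.
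\end{defn}

Forests and cacti are ring graphs, as are all outerplanar graphs \cite{GRV}. We write $\mathcal C(F)$ for the set of chordless cycles of $F$.

\begin{defn}
Let $H$ be a cycle of length $2m\ge4$ in $G$, and let $e$ be an edge of $H$. The \emph{contraction} $G/H$ is obtained as follows. Delete the edges of $H$ other than $e$, merge the white vertices of $H$, and merge the black vertices of $H$. Then add an edge $e'$ parallel to $e$, and add $m-1$ pendant edges at each end of $e$.
\end{defn}

The graph $G/H$ again has $n$ edges. Equivalently, one merges the vertices first and then trades $2m-2$ of the resulting parallel edges for pendant edges. This description extends to a set $\HH\subset\mathcal C(F)$, where $F\subset G$ is a ring graph. To form $G/\HH$, perform the merges for all $H\in\HH$. Then, for each $H\in\HH$ of length $2m$, trade $2m-2$ edges between its two merged vertices for $m-1$ pendant edges at each of them. The proof of Proposition~\ref{ear} shows that there are enough edges to trade. We define
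\[W(G,F)=\sum_{\HH\subset\mathcal C(F)}(-1)^{|\HH|}\,V(G/\HH).\]

\begin{defn}
An \emph{ear} of $F$ is a cycle $H\subset F$ together with an edge $e\in H$, having the following property. If $P$ is the path $H\backslash e$ and $F_0=F\backslash P$, then no interior vertex of $P$ is connected in $F_0$ to another vertex of $H$. Given an ear, we let $F/H\subset G/H$ consist of the edges of $F_0$ and the new pendant edges. (It does not contain $e'$.)
\end{defn}

\begin{prop}\label{ear}
Let $F\subset G$ be a ring graph that is not a forest. Then $F$ has an ear $(H,e)$. For any $e_0\in H\backslash e$, both $F\backslash e_0$ and $F/H$ are ring graphs whose set of chordless cycles is $\mathcal C(F)\backslash\{H\}$, and
\[W(G,F)=W(G,F\backslash e_0)-W(G/H,F/H).\]
\end{prop}
\begin{proof}
Take $H$ to be the last cycle glued on in some block and $e$ the edge along which it was glued. (If the block is a cycle, any $e$ will do.) This is an ear, and $F_0$ is a ring graph. A cycle of $F$ that uses an edge of $P$ contains all of $P$, so it either equals $H$ or has $e$ as a chord. Each edge of $P$ joins different components of $F_0$. Hence $\mathcal C(F_0)=\mathcal C(F)\backslash\{H\}$.

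The graphs $F\backslash e_0$ and $F/H$ arise from $F_0$ by adding bridges and by joining distinct components at single vertices. They therefore have the same 2-connected blocks as $F_0$. Finally, $G/(\HH\cup\{H\})\cong(G/H)/\HH$ for $\HH\subset\mathcal C(F_0)$. By induction on $|\mathcal C(F)|$, this shows that all the contractions exist. It also gives the recurrence.
\end{proof}

\section{Specht modules}

In this section, we deform the Specht module of a graph and state the main theorem.

If $G$ is simple, its diagram has a box in row $i(e)$ and column $j(e)$ for each edge $e$. Let $R(G)$ be the row symmetrizer and $C(G)$ the column antisymmetrizer of this diagram. The Specht module is $S^G=\CC[\Sigma_n]C(G)R(G)$, and we write $c^G_\lambda$ for the multiplicity in it of the irreducible module $S^\lambda$.

\begin{defn}
A \emph{twist} of $G$ is an array $t=(t_{se})\in\CC^{[n]\times E}$. It is \emph{trivial on $F$} if $t_{se}=1$ for all $s$ and all $e\in F$. In variables $x_{si}$ and $y_{sj}$, let
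\[\Delta_t(x,y)=\det\bigl(t_{se}\,x_{s,i(e)}\,y_{s,j(e)}\bigr)_{s\in[n],\,e\in E}.\]
The \emph{twisted Specht space} $S^G_t\subset\CC[x]$ is the span of the polynomials $\Delta_t(x,y)$ as $y$ takes all complex values.
\end{defn}

Taking coefficients in $y$, we see that $S^G_t$ is spanned by the products
\begin{equation}\label{products}
\prod_{j\in J}\det\bigl(t_{se}\,x_{s,i(e)}\bigr)_{s\in T_j,\ e\ni j},
\end{equation}
where $(T_j)$ runs over the partitions of $[n]$ into sets of sizes $c_j$. Suppose that $G$ is simple. For a tableau $T\colon E\to[n]$, identify $TR(G)$ with $\prod_e x_{T(e),i(e)}$. Then $TC(G)R(G)$ becomes, up to sign, a product \eqref{products} with $t=1$. Hence $S^G_1\cong S^G$. For other $t$, we regard $S^G_t$ only as a vector space.

\begin{thm}\label{main}
Let $G$ be a simple bipartite graph.
\begin{enumerate}
\item For a generic twist $t$, we have $\dim S^G_t=V(G)$.
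\item We have $\dim S^G\le V(G)$, with equality if and only if $G$ is a forest.
\item If $G$ is a ring graph, then
\[\dim S^G=\sum_{\HH\subset\mathcal C(G)}(-1)^{|\HH|}\,V(G/\HH).\]
\end{enumerate}
\end{thm}

For the cycle of length 4, part (3) reads $2=4-2$. Two such cycles sharing an edge form the skew shape $(3,3,2)/(1)$, and the formula reads $42=92-2\cdot28+6$. For three such cycles sharing an edge, it gives $4502-3\cdot932+3\cdot150-20=2136$.

Several other classes of Specht modules are understood. Reiner and Shimozono \cite{RS} decomposed $S^G$ for percentage-avoiding diagrams, and Magyar \cite{Magyar} related a diagram to its complement in a rectangle. Liu \cite{LiuBranching} characterized the diagrams that admit a complete branching rule, a class that already excludes the cycle of length 6. Pawlowski \cite{PawPositroid} treated diagrams coming from positroids, including toric skew shapes and diagrams with at most three rows. The work closest to part (3) is that of Yoo \cite{Yoo}, who defined \emph{matching ensemble polytopes}, conjectured that their volumes give $\dim S^G$ in many cases, and computed the volume for a single cycle. His conjecture for a cycle follows from Pawlowski's theorem on toric shapes. To our knowledge, none of these results covers general ring graphs or gives parts (1) and (2).

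Our proof removes the twist one cycle at a time. Define
\[r(G,F)=\max\{\dim S^G_t\mid t\text{ is trivial on }F\}.\]
Since $\dim S^G_t$ is the rank of a matrix whose entries are polynomials in $t$, the maximum is attained on a dense open set of such twists. Thus $r(G,\emptyset)$ is the generic dimension, and $r(G,G)=\dim S^G$ when $G$ is simple. As in \cite{Liu}, we will prove a chain of inequalities whose two ends agree.

\section{Schur modules}

In this section, we prove upper bounds on $r(G,F)$. It is convenient to allow repeated labels.

Give each white vertex $i$ a vector of variables $v_i=(x_{1i},\dots,x_{Ni})$, and give each edge $e$ an $N\times N$ matrix $\varphi_e$. For $j\in J$, put
\[\omega_j=\bigwedge_{e\ni j}\varphi_e v_{i(e)}.\]
Let $\mathscr S^G_\varphi$ be the span of the polynomials $\prod_j\theta_j(\omega_j)$, where $\theta_j\in\bigwedge^{c_j}(\CC^N)^*$. If $G$ is simple and every $\varphi_e$ is the identity, this is the Schur module of $G$.

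When the $\varphi_e$ are diagonal, $\mathscr S^G_\varphi$ is graded by $\ZZ^N$, with $x_{si}$ having the $s$th unit vector as its degree. For each $n$-subset of $[N]$, the corresponding squarefree component is a copy of $S^G_t$, where $t$ lists the diagonal entries of the $\varphi_e$ in those $n$ positions.

Following \cite{Liu}, let $m_G(N)$ count the $w\in\ZZ_{\ge0}^E$ with $w(i)\le N-1$ for $i\in I$ and $w(j)\le N-c_j$ for $j\in J$. Liu showed that this is the dimension of the Schur module of a forest. A related lattice point count, for products of ideals of linear forms, is due to Conca and Tsakiris \cite{CT}.

We will use the following theorem of Miller and Speyer \cite{MS}. If an algebraic group acts transitively on a variety carrying coherent sheaves $\mathcal E$ and $\mathcal F$, then the sheaves $\operatorname{Tor}_p(\mathcal E,g\mathcal F)$ vanish for all $p>0$ and generic $g$.

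\begin{prop}\label{upper}
For all $N>n$ and all $\varphi$, we have $\dim\mathscr S^G_\varphi\le m_G(N)$. Consequently $r(G,\emptyset)\le V(G)$.
\end{prop}
\begin{proof}
By semicontinuity, we may take $\varphi$ to be generic in $GL(N)^E$. This group acts transitively on $\Pi=(\PP^{N-1})^E$. For each $j$, the coordinates of the factors indexed by the edges at $j$ form a generic $N\times c_j$ matrix. Its ideal of maximal minors is resolved by the Eagon--Northcott complex \cite[Appendix A2]{Eisenbud}. Different $j$ involve different factors, so the tensor product of these complexes resolves the product $\mathcal I$ of the ideals. We obtain a resolution of $\mathcal I(1,\dots,1)$ whose $p$th term is the sum, over $a\in\ZZ^E_{\ge0}$ with $|a|=p$, of
\[b_a=\prod_{j\in J}\binom{N}{c_j+a(j)}\]
copies of $\OO_\Pi(-a)$.

Embed $X=(\PP^{N-1})^I$ in $\Pi$ by $(v_i)\mapsto(\varphi_ev_{i(e)})$. The image is a generic translate of a fixed subvariety, so $\operatorname{Tor}_p(\OO_\Pi/\mathcal I,\OO_X)=0$ for $p>0$. Our complex therefore restricts to a resolution $K_\bullet$ of the image $\mathcal J$ of $\mathcal I(1,\dots,1)$ in $\OO_\Pi(1,\dots,1)|_X$. By construction, $\mathscr S^G_\varphi\subset H^0(X,\mathcal J)$.

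The bundle $\OO_\Pi(-a)|_X$ has degree $-a(i)$ on the $i$th factor. It has no cohomology unless every nonzero $a(i)$ is at least $N$. In that case its cohomology lies in degree $(N-1)\cdot\#\{i\mid a(i)>0\}\le|a|$. Thus $H^q(X,K_p)=0$ for $q>p$, and so $\mathcal J$ has no higher cohomology. It follows that
\[\dim\mathscr S^G_\varphi\le\chi(\mathcal J)=\sum_a(-1)^{|a|}\,b_a\prod_{i\in I}\chi\bigl(\OO_{\PP^{N-1}}(-a(i))\bigr).\]

To evaluate this sum, we use the identity
\[\binom{N}{c+a_1+\dots+a_c}=\sum_{w_1+\dots+w_c\le N-c}\ \prod_{k=1}^c\binom{w_k}{a_k}\]
at each black vertex, and then Vandermonde's identity at each white vertex. The result is
\[\sum_{w}\ \prod_{i\in I}\ \sum_{p\ge0}(-1)^p\binom{w(i)}{p}\chi\bigl(\OO_{\PP^{N-1}}(-p)\bigr),\]
where $w\in\ZZ^E_{\ge0}$ is subject to $w(j)\le N-c_j$ for all $j$. The innermost sum is the $w(i)$th backward difference of the polynomial $\binom{k+N-1}{N-1}$ at $k=0$. It equals 1 if $w(i)\le N-1$ and 0 otherwise. Hence $\chi(\mathcal J)=m_G(N)$.

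Now apply the bound to a generic diagonal $\varphi$. Its squarefree components give $\binom Nn r(G,\emptyset)\le m_G(N)$. The number $m_G(N)$ lies between the numbers of lattice points in $(N-n)M_G$ and in $NM_G$. Letting $N\to\infty$ gives $r(G,\emptyset)\le V(G)$.
\end{proof}

We next estimate how much the dimension grows when one edge is perturbed. Let $t$ be a twist that is trivial on an edge $e_0$, and let $\tau\in\CC^n$, which we also view as a diagonal matrix. Let $t^\epsilon$ agree with $t$ except that $t^\epsilon_{se_0}=1+\epsilon\tau_s$. Take $N=n$, and let the $\varphi_e$ be the diagonal matrices given by $t^\epsilon$. The graded linear map
\[\Phi_\epsilon\colon\bigotimes_j\textstyle\bigwedge^{c_j}(\CC^n)^*\to\CC[x],\qquad\bigotimes_j\theta_j\mapsto\prod_j\theta_j(\omega_j),\]
has the form $\Phi_0+\epsilon\Phi'$. For $\epsilon\ne0$, its image contains $\Phi'(\ker\Phi_0)$. By semicontinuity of rank, for generic $\epsilon$ we therefore have
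\begin{equation}\label{first-order}
\dim S^G_{t^\epsilon}\ge\dim\bigl(\im\Phi_0+\Phi'(\ker\Phi_0)\bigr)_{(1,\dots,1)}.
\end{equation}

\begin{prop}\label{jump}
Let $H$ be a cycle of length $2m\ge4$ containing $e_0$, and suppose that $t$ is trivial on $H$. Let $\bar t$ be the twist of $G/H$ that equals $\tau$ on $e'$, is trivial on $e$ and on the new pendant edges, and agrees with $t$ elsewhere. Then for generic $\epsilon$,
\[\dim S^G_{t^\epsilon}\ge\dim S^G_t+\dim S^{G/H}_{\bar t}.\]
\end{prop}
\begin{proof}
List the vertices of $H$ in cyclic order as $1,j_1,2,j_2,\dots,m,j_m$, with $e_0$ joining $j_m$ to the white vertex $1$. Up to sign,
\[\omega_{j_k}=v_k\wedge v_{k+1}\wedge p_k\quad(k<m),\qquad\omega_{j_m}=v_m\wedge(v_1+\epsilon\tau v_1)\wedge p_m,\]
where $p_k$ is the contribution of the edges outside $H$. Put $p=p_1\wedge\dots\wedge p_m$. For a covector $\xi$, let $\iota_\xi$ denote the interior product. We claim that
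\begin{equation}\label{syzygy}
\bigwedge_{k=1}^m\iota_\xi\omega_{j_k}=\pm\,\epsilon\,\xi(v_2)\cdots\xi(v_m)\;\iota_\xi(v_1\wedge\tau v_1\wedge v_2\wedge\dots\wedge v_m\wedge p).
\end{equation}
We may treat the factors of $p$ as independent vectors and, by homogeneity, assume that $\xi(v_k)=1$ for all $k$. Writing $z^{(k)}=z-\xi(z)v_k$, we have
\[\iota_\xi(v_k\wedge z_1\wedge\dots\wedge z_d)=z_1^{(k)}\wedge\dots\wedge z_d^{(k)}.\]
The left side of \eqref{syzygy} is thus a wedge of vectors that include $v_{k+1}-v_k$ for all $k<m$. Modulo these differences, $z^{(k)}$ is congruent to $z^{(1)}$. The wedge of the differences is $v_2^{(1)}\wedge\dots\wedge v_m^{(1)}$, and $(v_1+\epsilon\tau v_1)^{(1)}=\epsilon(\tau v_1)^{(1)}$. This proves \eqref{syzygy}.

Let $c$ be the degree of the merged black vertex of $G/H$. Apply any $\eta\in\bigwedge^{c-1}(\CC^n)^*$ to \eqref{syzygy}, and multiply by any product $g=\prod_{j\notin H}\theta_j(\omega_j)$. The left side is multilinear in the $\omega_j$, so it equals $\Phi_\epsilon(\kappa)$ for some $\kappa$ independent of $\epsilon$. Hence $\kappa\in\ker\Phi_0$ and
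\[\Phi'(\kappa)=\pm\,\xi(v_2)\cdots\xi(v_m)\cdot(\xi\wedge\eta)(v_1\wedge\tau v_1\wedge v_2\wedge\dots\wedge v_m\wedge p)\cdot g.\]

Define a graded linear map $\pi$ on $\CC[x]$ by substituting $v_1=v$ and $v_k=v+\delta u_k$ for $2\le k\le m$, and then taking the coefficient of $\delta^{m-1}$. When $\epsilon=0$, each $\omega_{j_k}$ becomes divisible by $\delta$. Thus $\pi(\im\Phi_0)=0$. On the other hand,
\[\pi\Phi'(\kappa)=\pm\,\xi(v)^{m-1}(\xi\wedge\eta)(v\wedge\zeta)\cdot\bar g,\qquad\zeta=\tau v\wedge u_2\wedge\dots\wedge u_m\wedge\bar p,\]
where a bar means that $v_1,\dots,v_m$ have all been set equal to $v$.

In $G/H$, assign $v$ to the merged white vertex and $u_2,\dots,u_m$ to the new white leaves. The new black leaves contribute an arbitrary homogeneous polynomial of degree $m-1$ in $v$. So $\mathscr S^{G/H}_{\bar t}$ is spanned by the polynomials $\alpha(v\wedge\zeta)\cdot\bar g$, where $\alpha$ is a differential $c$-form on $\CC^n$ whose coefficients are homogeneous of degree $m-1$ in $v$. Such a polynomial depends on $\alpha$ only through its interior product $\iota\alpha$ with the Euler vector field. Cartan's formula gives $(m-1+c)\,\iota\alpha=\iota(d\iota\alpha)$, so it suffices to take $\alpha$ exact. The exact forms are spanned by the forms $\xi(v)^{m-1}\,\xi\wedge\eta$. Therefore $\pi\Phi'(\ker\Phi_0)\supset\mathscr S^{G/H}_{\bar t}$, and the proposition follows from \eqref{first-order}.
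\end{proof}

\begin{prop}\label{strict}
If $G$ is simple and has a cycle, then $\dim S^G<r(G,\emptyset)$.
\end{prop}
\begin{proof}
Take $t=1$ and $\tau$ generic, and let $H$ be a shortest cycle, of length $2m$.

Suppose first that $m\ge3$. The cycle $H$ has no chord. No vertex outside $H$ has two neighbors on $H$, since that would give a cycle of length at most $m+2<2m$. Hence $e$ and $e'$ are the only parallel edges of $G/H$. Each row of the matrix defining $\Delta_{\bar t}$ then consists of distinct monomials in the variables $\tau_s,x_{si},y_{sj}$ belonging to that row. So $\Delta_{\bar t}\ne0$, and Proposition~\ref{jump} gives the result.

Now suppose that $m=2$. Some two black vertices $j,j'$ have exactly $q\ge2$ common neighbors, say $1,\dots,q$. Let $e_0$ join $1$ to $j'$, so that up to sign
\[\omega_j=v_1\wedge\dots\wedge v_q\wedge p,\qquad\omega_{j'}=(v_1+\epsilon\tau v_1)\wedge v_2\wedge\dots\wedge v_q\wedge p'.\]
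Here $p$ and $p'$ involve disjoint sets of other white vertices. For $\Xi\in\bigwedge^{q-1}(\CC^n)^*$, we have
\[(\iota_\Xi\omega_j)\wedge\omega_{j'}=\pm\,\epsilon\,\Xi(v_2\wedge\dots\wedge v_q)\;v_1\wedge\tau v_1\wedge v_2\wedge\dots\wedge v_q\wedge p\wedge p',\]
because a term of $\iota_\Xi\omega_j$ contributes only if all of $v_2,\dots,v_q$ have been removed from it. As before, it follows that $\Phi'(\ker\Phi_0)$ contains
\[\Xi(v_2\wedge\dots\wedge v_q)\cdot\eta(v_1\wedge\tau v_1\wedge v_2\wedge\dots\wedge v_q\wedge p\wedge p')\cdot\prod_{h\ne j,j'}\theta_h(\omega_h).\]
Choose $\Xi$, $\eta$, and the $\theta_h$ to be minors on sets of rows that partition $[n]$. This polynomial then has degree $(1,\dots,1)$.

Substitute $v_1=v$ and $v_k=v+\delta u_k$ for $2\le k\le q$. If the black vertex $h$ has $q_h$ neighbors among $1,\dots,q$, put $o_h=\max(q_h-1,0)$. Every element of $S^G_1$ vanishes to order at least $\sum_ho_h$ in $\delta$. The factors displayed above vanish to orders exactly $q-2$, $q-1$, and $o_h$, for a total of $\sum_ho_h-1$. Their product therefore lies outside $S^G_1$, and \eqref{first-order} completes the proof.
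\end{proof}

\section{Diagram varieties}

In this section, we bound $r(G,F)$ from below by the degree of a projective variety. We then compare these degrees along an ear and deduce the main theorem.

Take a variable $A_e$ for each edge, and write $A^M=\prod_{e\in M}A_e$. Let $A_F$ be the $I\times J$ matrix with entries $A_e$ in the positions $e\in F$ and zeros elsewhere.

\begin{defn}
For a matching $M$ of $G$, the \emph{$F$-minor} $p_M$ is the product of $A^{M\backslash F}$ with the minor of $A_F$ on the vertices covered by $M\cap F$. Its \emph{support} is the set of vertices covered by $M$. Let $L(G,F)$ be the span of the $F$-minors.
\end{defn}

We consider $F$-minors up to sign. Note that $p_M$ is a signed sum of the monomials $A^{M'}$, over the matchings $M'$ whose symmetric difference with $M$ is a union of cycles of $F$. Switching along a cycle of length $2m$ changes the sign by $(-1)^{m-1}$.

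The space $L=L(G,F)$ contains 1 and every $A_e$, so it embeds $\CC^E$ in a projective space. Let $Y(G,F)$ be the closure of the image, and let $d(G,F)$ be its degree. If $F$ is a forest, then the $F$-minors are the monomials $A^M$. In that case $Y(G,F)$ is the toric variety of $M_G$, and
\begin{equation}\label{toric}
d(G,F)=V(G).
\end{equation}
At the other extreme, for simple $G$, the variety $Y(G,G)$ is the diagram variety of \cite{LiuThesis} whose free matrix entries are the boxes of $G$, in its Pl\"ucker embedding.

The next proof turns intersection points into linearly independent determinants. This idea comes from work of Belkale \cite{Belkale} and of Derksen, Schofield, and Weyman \cite{DSW} in invariant theory.

\begin{prop}\label{lower}
For every $F\subset G$, we have $r(G,F)\ge d(G,F)$.
\end{prop}
\begin{proof}
For a vector $t_s\in\CC^E$ equal to 1 on $F$, let $A(t_s)$ be the $I\times J$ matrix whose $(i,j)$ entry is the sum of $t_{se}A_e$ over the edges $e$ joining $i$ to $j$. For a $J\times I$ matrix $B_s$, put
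\[g_s(A)=\det\bigl(1-B_sA(t_s)\bigr).\]
This is a signed sum of products of a minor of $B_s$ with the corresponding minor of $A(t_s)$. The coefficients of the latter as polynomials in $t_s$ are the $F$-minors. Hence, as the parameters $(B_s,t_s)$ vary, the polynomials $g_s$ span $L(G,F)$.

Choose the parameters generically for $s=1,\dots,n$. The $g_s$ come from an irreducible family of hyperplanes with no common point. They therefore cut $Y(G,F)$ in a finite scheme that lies in $\CC^E$ and has length $d(G,F)$.

We check that this scheme is reduced. For fixed $A$, each $g_s$ is a nonzero polynomial of degree at most 1 in each of its parameters, so it is squarefree. Consider the scheme $\{g_1=\dots=g_n=0\}$ in the product of $\CC^E$ with the space of all parameters. It is smooth of codimension $n$ except possibly where some $g_s$ has zero gradient in its own parameters. That locus has codimension at least $n+1$ in the product, so it does not dominate the parameter space. Generic smoothness now shows that there are $d(G,F)$ distinct solutions, each with nonzero Jacobian.

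For each solution $A$ and each $s$, choose a nonzero column vector $y^A_s$ and a nonzero row vector $\eta^A_s$ fixed by $B_sA(t_s)$. Put $x^A_s=\eta^A_sB_s$. For any two solutions $A$ and $A'$,
\[x^{A'}_s\bigl(A(t_s)-A'(t_s)\bigr)y^A_s=\eta^{A'}_sy^A_s-\eta^{A'}_sy^A_s=0.\]
Thus $A-A'\in\CC^E$ is in the kernel of the matrix defining $\Delta_t(x^{A'},y^A)$, and this determinant vanishes if $A\ne A'$. On the other hand, the adjugate of $1-B_sA(t_s)$ is a multiple of $y^A_s\eta^A_s$. The differential of $g_s$ at $A$ is therefore a multiple of
\[\sum_et_{se}\,x^A_{s,i(e)}\,y^A_{s,j(e)}\,dA_e.\]
Since the Jacobian is nonzero, $\Delta_t(x^A,y^A)\ne0$. It follows that the $d(G,F)$ polynomials $\Delta_t(x,y^A)\in S^G_t$ are linearly independent.
\end{proof}

The last ingredient is an inequality in the direction opposite to Proposition~\ref{jump}.

\begin{prop}\label{degree}
Let $(H,e)$ be an ear of $F$, and let $e_0\in H\backslash e$. Then
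\[d(G,F\backslash e_0)\le d(G,F)+d(G/H,F/H).\]
\end{prop}

We will prove this by comparing Hilbert functions, after three lemmas. Write
\[L=L(G,F),\qquad L'=L(G,F\backslash e_0),\qquad L''=L(G/H,F/H).\]
Let $H$ have length $2m$ and vertex set $Z$, and let $u$ and $v$ be the white and black ends of $e$. Put $P=H\backslash e$, $F_0=F\backslash P$, and $G_0=G\backslash P$. Two matchings of $P$ cover all of its interior vertices: $Q_\odd$, of size $m$, and $Q_\even$, of size $m-1$.

We introduce new coordinates $z$, $\ell_x$ for $x\in Z\backslash\{u,v\}$, and $a_f$ for the edges $f$ of $G_0$. Set $\ell_x=1$ for all other vertices, and write $\ell^U=\prod_{x\in U}\ell_x$. For an edge $f$ with ends $x$ and $y$, let
\[A_f=\begin{cases}z/(\ell_x\ell_y)&\text{if }f\in P,\\a_e+(-1)^mz&\text{if }f=e,\\a_f/(\ell_x\ell_y)&\text{otherwise.}\end{cases}\]
This change of coordinates is birational: we have $z=A^{Q_\odd}/A^{Q_\even}$, and the $\ell_x$ can then be found successively along $P$. So $\CC(A)=K(z)$, where $K=\CC(a,\ell)$ has transcendence degree $n-1$.

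\begin{defn}
Let $U\subset Z$ consist of $q$ white and $q$ black vertices, and let $p$ be an $F_0$-minor of $G_0$ with $Z\cap\supp p\subset U$. We call
\[[U,p]=z^{1-q}\,\ell^{U\backslash\supp p}\,p(a)\]
a \emph{term of level $q$}. When $q=1$, we call $U$ a \emph{pair}.
\end{defn}

Let $\mu=z^{1-m}\ell^Z$, and let $\partial p$ be the derivative of $p$ with respect to the variable of $e$. Either $\partial p=0$, or $\supp p$ contains $u$ and $v$ and $\partial p$ is an $F_0$-minor with support $\supp p\backslash\{u,v\}$. Suppose that $Q$ is a matching of $P$ covering no vertex of $\supp p$, and let $U$ be the set of vertices of $Z$ not covered by $Q$. Substitution gives
\begin{equation}\label{terms}
\mu\,A^Qp(A)=[U,p]\pm[U\backslash\{u,v\},\partial p],
\end{equation}
where the second term is omitted if $\partial p=0$.

\begin{lemma}\label{span}
The spaces $L$, $L'$, and $L''$ have the following descriptions.
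\begin{enumerate}
\item The space $\mu L$ is spanned by the terms $[\{u,v\},p]$ and the elements \eqref{terms} with $Q\ne Q_\odd,Q_\even$.
\item The space $\mu L'$ is spanned by $\mu L$ and the terms of level $0$.
\item The space $L''$ is spanned by the terms of levels $0$ and $1$. Here we take $a_f$ as the variable of $f\in G_0$, $z$ as the variable of $e'$, and $\ell_x$ as the variable of a new pendant edge at the merged vertex containing $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $M$ be a matching of $G$, let $Q=M\cap P$, and let $p$ be the $F_0$-minor of $M\backslash P$. A cycle of $F$ contains all or none of the edges of $P$. If $Q\ne Q_\odd,Q_\even$, then no cycle containing $P$ alternates with respect to $M$, so $p_M=\pm A^Qp(A)$. Otherwise we may assume that $Q=Q_\even$, after switching along $H$ if necessary. Among the matchings in $p_M$, this switch pairs those containing $Q_\odd$ with those containing $Q_\even\cup\{e\}$. Hence
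\[\pm p_M=A^{Q_\even}p(A)+(-1)^{m-1}A^{Q_\odd}\,\partial p(A)=\mu^{-1}[\{u,v\},p].\]

For (2), the graphs $F\backslash e_0$ and $F_0$ have the same cycles, so $\mu L'$ is spanned by all the elements \eqref{terms}. The choice $Q=Q_\odd$ gives the terms of level 0. The choice $Q=Q_\even$ gives the terms $[\{u,v\},p]$ modulo terms of level 0.

For (3), the graphs $F/H$ and $F_0$ also have the same cycles. A matching of $G/H$ that contains $e'$ consists of $e'$ and a matching of $G_0$ avoiding $Z$. These give the terms of level 0. Any other matching of $G/H$ consists of a matching of $G_0$ that covers at most one vertex of each color in $Z$, possibly with a pendant edge at each merged vertex left uncovered. These give the terms of level 1.
\end{proof}

Let $|\cdot|$ be a non-archimedean absolute value on $\CC(A)$ that is trivial on $\CC$. For a finite-dimensional subspace such as $L$, write $|L|$ for the largest absolute value of an element. Put
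\[\Lambda=\max_p\bigl|[\emptyset,p]\bigr|,\qquad\rho(U)=\Lambda^{-1}\max_p\bigl|[U,p]\bigr|,\qquad\theta=\max_{U\text{ a pair}}\rho(U).\]
The following is an exchange inequality of the kind familiar from valuated matroids \cite{Murota}.

\begin{lemma}\label{exchange}
If $U\subset Z$ has $q$ vertices of each color, then $\rho(U)\le\rho(U_1)\cdots\rho(U_q)$ for some partition of $U$ into pairs $U_1,\dots,U_q$. In particular, a term of level $q$ has absolute value at most $\theta^q\Lambda$.
\end{lemma}
\begin{proof}
Put $b_f=a_f/(\ell_x\ell_y)$ for each edge $f$ of $G_0$ with ends $x$ and $y$. Then $[U,p]=z\cdot z^{-q}\ell^U\cdot p(b)$, and the middle factor is multiplicative over pairs. It therefore suffices to prove the inequality with $\rho(U)$ replaced by $\sigma(U)/\sigma(\emptyset)$, where $\sigma(U)$ is the largest $|p(b)|$ with $Z\cap\supp p\subset U$.

Adjoin an indeterminate $t_f$ for each $f\in G_0\backslash F_0$, and set $t_f=1$ for $f\in F_0$. Extend $|\cdot|$ by the Gauss norm, which assigns to a polynomial the largest absolute value of a coefficient. Let $B$ be the $I\times J$ matrix whose $(i,j)$ entry is the sum of $t_fb_f$ over the edges of $G_0$ joining $i$ to $j$. Then $\sigma(U)$ is the largest absolute value of a minor of $B$, possibly empty, that uses no row or column in $Z\backslash U$.

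Pivot on a minor attaining $\sigma(\emptyset)$, say on the set $S_0$ of rows and columns. This exchanges the roles of the rows and columns in $S_0$. The minor of the new matrix on a set $S$ is, up to sign, the old minor on the symmetric difference of $S$ and $S_0$, divided by the pivot. Since $S_0$ is disjoint from $Z$, the ratios $\sigma(U)/\sigma(\emptyset)$ do not change. We may thus assume that $\sigma(\emptyset)=1$, so that $|B_{ij}|\le1$ for $i,j\notin Z$.

For $x\in Z$, let $\alpha_x$ be the maximum of 1 and the absolute values of the entries with one index $x$ and the other index outside $Z$. For a pair $\{x,y\}$ with $x$ white, we claim that
\[\max(|B_{xy}|,\alpha_x\alpha_y)\le\sigma(\{x,y\}).\]
This is clear for $|B_{xy}|$, $\alpha_x$, and $\alpha_y$. For $i,j\notin Z$, the product $B_{xj}B_{iy}$ differs from $B_{xy}B_{ij}$ by a $2\times2$ minor, which proves the claim.

Now consider a monomial in the expansion of a minor counted by $\sigma(U)$. It contains entries $B_{xy}$ for some disjoint pairs in $U$. Its other factors contribute at most the product of the $\alpha_x$ over the remaining $x\in U$. These remaining vertices are half white and half black. Pairing them arbitrarily and applying the claim proves the lemma.
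\end{proof}

Each prime divisor $D$ on the normalization of $Y(G,F)$ gives an absolute value $|g|=\exp(-\operatorname{ord}_Dg)$ on $\CC(A)$. We now show that at most one of these distinguishes $L$ from $L'$.

\begin{lemma}\label{divisor}
For any such $D$, either $|L'|=|L|$, or else $|\cdot|$ is trivial on $K$, $|z|>1$, and $|\mu L|=1$.
\end{lemma}
\begin{proof}
Suppose that $|L'|\ne|L|$. By Lemma~\ref{span}(2), this means that $|\mu L|<\Lambda$. We first show that $\theta<1$. Let $U=\{x,y\}$ be a pair with $x$ white, and let $Q$ be the unique matching of $H$ that covers exactly $Z\backslash U$.

If $e\notin Q$, then every $[U,p]$ lies in $\mu L$ by Lemma~\ref{span}(1), since either $U=\{u,v\}$ or $\partial p=0$. Hence $\rho(U)<1$. This applies in particular when $x=u$ or $y=v$.

If $e\in Q$, then for each term $[U,p]$ we can add $e$ to a matching of $p$ to obtain an $F_0$-minor $p^+$ with $\partial p^+=\pm p$. Applying \eqref{terms} to $Q\backslash e$ gives
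\[[U\cup\{u,v\},p^+]\pm[U,p]\in\mu L.\]
By Lemma~\ref{exchange} and the previous case,
\[\rho(U\cup\{u,v\})\le\max\bigl(\rho(\{u,v\})\rho(U),\ \rho(\{u,y\})\rho(\{x,v\})\bigr)<\max(\rho(U),1).\]
If $\rho(U)\ge1$, then $\mu L$ would contain an element of absolute value $\rho(U)\Lambda\ge\Lambda$, which is impossible. Thus $\theta<1$.

Each spanning element in Lemma~\ref{span}(1) is a signed sum of at most two terms of distinct positive levels. We have just seen that every term of level 1 occurs in one of them. Terms of higher level have absolute value at most $\theta^2\Lambda<\theta\Lambda$. Hence $|\mu L|=\theta\Lambda$.

Divide the spanning elements by one of maximal absolute value. The residues of these ratios generate the function field of the image of $D$ in $Y(G,F)$. That field has transcendence degree $n-1$, because normalization is finite. By the previous paragraph, each nonzero residue is, up to sign, the residue of a ratio of terms of level 1, and such ratios lie in $K$. So $K$ contains $n-1$ elements with algebraically independent residues. The absolute value is trivial on the field that they generate, and hence on its algebraic extension $K$. It follows that terms of level 1 have absolute value 1 and terms of level 0 have absolute value $|z|$. Therefore $|\mu L|=\theta\Lambda=1$ and $|z|=\Lambda>1$.
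\end{proof}

\begin{proof}[Proof of Proposition~\ref{degree}]
Let $R_k$ be the space of sections of $\OO(k)$ on the normalization of $Y(G,F)$. By normality, $R_k$ consists of the $g\in\CC(A)$ that satisfy $|g|\le|L|^k$ for every prime divisor. Define $R''_k$ in the same way from $Y(G/H,F/H)$, using the coordinates of Lemma~\ref{span}(3). Let $(L')^k$ be the span of the products of $k$ elements of $L'$. As $k\to\infty$, the dimensions of $R_k$, $R''_k$, and $(L')^k$ are asymptotic to $k^n/n!$ times $d(G,F)$, $d(G/H,F/H)$, and $d(G,F\backslash e_0)$, respectively. It therefore suffices to find a linear map $(L')^k\to R''_k$ whose kernel lies in $R_k$.

For $g\in(L')^k$, the element $\mu^kg\in K[z,z^{-1}]$ is a linear combination of products of $k$ terms. Let $g^+$ be its part of positive degree in $z$. This is a linear combination of those products whose total level $q$ is less than $k$. For any absolute value, Lemmas~\ref{exchange} and \ref{span}(3) bound each such product by
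\[\theta^q\Lambda^k\le\max(\Lambda,\theta\Lambda)^k=|L''|^k.\]
Hence $g^+\in R''_k$.

Suppose that $g^+=0$, and consider a prime divisor on the normalization of $Y(G,F)$. If $|L'|=|L|$, then $|g|\le|L|^k$. Otherwise we are in the second case of Lemma~\ref{divisor}. Since $\mu^kg$ involves no positive power of $z$, we then have $|\mu^kg|\le1=|\mu L|^k$. Thus $g\in R_k$.
\end{proof}

We can now close the chain of inequalities.

\begin{proof}[Proof of Theorem~\ref{main}]
We prove that
\begin{equation}\label{all}
r(G,F)=d(G,F)=W(G,F)
\end{equation}
for every bipartite graph $G$, with parallel edges allowed, and every ring graph $F\subset G$. We use induction on $|\mathcal C(F)|$.

If $F$ is a forest, then $W(G,F)=V(G)$. By \eqref{toric} and Propositions~\ref{lower} and \ref{upper},
\[V(G)=d(G,F)\le r(G,F)\le r(G,\emptyset)\le V(G).\]

Otherwise choose $H$, $e$, and $e_0$ as in Proposition~\ref{ear}. Apply Proposition~\ref{jump} to a generic $\tau$ and a generic twist $t$ trivial on $F$. Then $\bar t$ is a generic twist trivial on $F/H$, and $t^\epsilon$ is trivial on $F\backslash e_0$. Using the induction hypothesis and then Propositions~\ref{degree} and \ref{lower}, we find that
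\begin{align*}
r(G,F)&\le r(G,F\backslash e_0)-r(G/H,F/H)\\
&=d(G,F\backslash e_0)-d(G/H,F/H)\\
&\le d(G,F)\le r(G,F).
\end{align*}
So all of these quantities are equal. Their common value is $W(G,F)$ by Proposition~\ref{ear}. This proves \eqref{all}.

Part (1) is the case $F=\emptyset$, and part (3) is the case $F=G$. Part (2) follows from these and Proposition~\ref{strict}.
\end{proof}

\section{Schubert classes}

In this section, we refine the inequality $d(G,G)\le\dim S^G$ to individual multiplicities.

Let $G$ be simple. Then $Y=Y(G,G)$ is the closure, in the Grassmannian of $|J|$-planes in $\CC^J\oplus\CC^I$, of the graphs of the matrices $A\colon\CC^J\to\CC^I$ supported on $G$. For a partition $\lambda$ of $n$ with at most $|I|$ rows and $|J|$ columns, let $a^G_\lambda$ be the intersection number of $Y$ with the Schubert class of codimension $n$ indexed by $\lambda$. These numbers determine the class of $Y$.

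By Magyar's complementation theorem \cite{Magyar}, Liu's conjecture is equivalent to the statement that $a^G_\lambda=c^G_\lambda$. Liu proved it for forests and skew shapes \cite{LiuThesis}. Pawlowski \cite{PawLiu} proved that $a^G_\lambda\le c^G_\lambda$ when the complement of $G$ in a rectangle is a permutation diagram. Our argument again follows the idea of \cite{Belkale,DSW}.

\begin{thm}\label{schubert}
For every simple bipartite graph $G$ and every $\lambda$, we have $a^G_\lambda\le c^G_\lambda$. If $G$ is a ring graph, then $a^G_\lambda=c^G_\lambda$.
\end{thm}
\begin{proof}
Let $\beta$ be the coordinate function indexed by $E$ on
\[\textstyle\bigwedge^n(\CC^I\otimes\CC^J)=\bigoplus_\lambda\mathscr S^\lambda(\CC^I)\otimes\mathscr S^{\lambda'}(\CC^J).\]
Regard its restriction to the $\lambda$th summand as a bilinear form $\beta_\lambda$. We have $\Delta_1(x,y)=\beta(\bigwedge_sx_s\otimes y_s)$. By Schur--Weyl duality, $\Delta_1$, as a bilinear form on $(\CC^I)^{\otimes n}\times(\CC^J)^{\otimes n}$, is the direct sum over $\lambda$ of the tensor product of $\beta_\lambda$ with a perfect pairing of $S^\lambda$ and $S^{\lambda'}$. Hence $c^G_\lambda$ is the rank of $\beta_\lambda$.

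Choose a generic flag $(\Omega_p)$ in $\CC^J\oplus\CC^I$. By Kleiman's transversality theorem, its Schubert cell of type $\lambda$ meets $Y$ transversally in $a^G_\lambda$ points, all in $\CC^E$. For such a point $A$, put
\begin{align*}
Y_p(A)&=\{y\in\CC^J\mid(y,Ay)\in\Omega_p\},\\
X_p(A)&=\{x\in\CC^I\mid x\cdot(w-Ay)=0\text{ for all }(y,w)\in\Omega_p\}.
\end{align*}
The dimensions of these spaces are constant on the cell, and the rectangles $[\dim X_p]\times[\dim Y_p]$ have the diagram of $\lambda$ as their union. For two intersection points $A$ and $A'$, let
\[T(A',A)=\sum_pX_p(A')\otimes Y_p(A).\]
In bases adapted to the two flags $X_\bullet(A')$ and $Y_\bullet(A)$, this space is spanned by the $n$ tensors indexed by the boxes of $\lambda$. Their wedge is a highest weight vector of weight $(\lambda,\lambda')$. Up to a nonzero scalar, it is therefore a pure tensor $h(A')\otimes h'(A)$ in the $\lambda$th summand.

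Now $\beta_\lambda(h(A'),h'(A))\ne0$ exactly when no nonzero matrix supported on $G$ is annihilated by $T(A',A)$. For $A=A'$ this holds by transversality, since $T(A,A)$ is the conormal space of the cell. For $A\ne A'$ it fails, since $x\cdot(A-A')y=0$ for all $x\in X_p(A')$ and $y\in Y_p(A)$. Thus $\beta_\lambda$ has rank at least $a^G_\lambda$.

By Pieri's rule, $d(G,G)=\sum_\lambda a^G_\lambda\dim S^\lambda$. For a ring graph, this equals $\dim S^G=\sum_\lambda c^G_\lambda\dim S^\lambda$ by \eqref{all}. Equality must then hold for every $\lambda$.
\end{proof}

\section{Conclusion}

For every diagram we now have
\[d(G,G)\le\dim S^G\le V(G).\]
The second inequality is an equality precisely for forests. The first is an equality for ring graphs, but it can be strict: for the graph of the 3-cube, Pawlowski \cite{PawLiu} found the two sides to be $21384$ and $24024$. We do not know how to characterize the graphs for which it is an equality, and we do not have a formula for $\dim S^G$ in general.

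Some combinatorial questions remain even for ring graphs. Our formula has signs, and we have not determined when it is the volume of one of Yoo's polytopes. Theorem~\ref{schubert} identifies the multiplicities $c^G_\lambda$ with intersection numbers, but it gives no rule in terms of tableaux. Finally, it would be useful to have an explicit basis of the generic space $S^G_t$ indexed by the simplices of a unimodular triangulation of $M_G$.

\end{document}
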